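\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kl}{\mathrm{Kl}}

\title[A short proof of Wasserstein rates for Kloosterman sums]{A short proof of the Wasserstein rates for the\\ Sato--Tate law of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rahimi recently bounded the Wasserstein distances $W_s$ of all orders between the Sato--Tate law and any probability measure whose
Chebyshev moments satisfy $|\widehat\mu(k)|\le\eta(k+1)$, and applied the result to Kloosterman sums. We give a short elementary proof
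of this theorem. It rests on one inequality: the monotone coupling moves the angle by more than $\lambda$ with probability at most
$27\eta^2/\lambda^3$. This follows from a spherical mean and Parseval's identity. It yields the bounds of every order, in both the trace
and the angle metric, as well as the bound for the Kolmogorov distance.

The proof also gives smaller constants, and stronger bounds in the angle metric for $2<s\le6$. Two examples show that all the
resulting rates, including the logarithm at $s=3$, are best possible under the moment hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Rahimi \cite[Theorem~B]{Rahimi}, which turns Katz-type moment bounds into
Wasserstein estimates of all orders. We recover the whole theorem and its application to Kloosterman sums, and we obtain the optimal
rates in the range that \cite{Rahimi} left open.

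For a nontrivial additive character $\psi$ of a finite field $\F_q$, put
\[
\Kl(a;q)=q^{-1/2}\sum_{x\in\F_q^\times}\psi(x+a/x),\qquad \mu_q=\frac1{q-1}\sum_{a\in\F_q^\times}\delta_{\Kl(a;q)}.
\]
The measure $\mu_q$ lives on $[-2,2]$, and Katz \cite[Ch.~13]{Katz} showed that its limit as $q\to\infty$ is the Sato--Tate law
$\ST=\frac1{2\pi}\sqrt{4-x^2}\,dx$. Write $D(\mu)=\sup_x|\mu([-2,x])-\ST([-2,x])|$ for the Kolmogorov distance. The bound
$D(\mu_q)<10q^{-1/4}$ is due to Niederreiter \cite{Nied}, and $W_1(\mu_q,\ST)\ll q^{-1/3}$ to Kowalski and Untrau \cite{KU}. The work
\cite{Rahimi} responds to their question \cite[\S1.3, Question~(3)]{KU} about the higher orders.

As in \cite{Rahimi}, distances between measures $\mu$ on $[-2,2]$ are said to be in the \emph{trace metric}. Distances between their
images $\mu^\theta$ on $[0,\pi]$ under $x\mapsto\arccos(x/2)$ are said to be in the \emph{angle metric}.

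\begin{theoremL}\label{thm:A}
The following hold for all $\F_q$ and $\psi$.
\begin{enumerate}
\item $W_2(\mu_q,\ST)\le10.4\,q^{-1/3}$, and
\[
W_s(\mu_q,\ST)\ll_s\begin{cases}q^{-1/3},&1\le s<3,\\ q^{-1/3}(\log q)^{1/3},&s=3,\\ q^{-\frac14-\frac1{4s}},&3<s\le\infty.\end{cases}
\]
\item $W_2(\mu_q^\theta,\ST^\theta)\le5.2\,q^{-1/3}$, and
\[
W_s(\mu_q^\theta,\ST^\theta)\ll_s\begin{cases}q^{-1/3},&1\le s<3,\\ q^{-1/3}(\log q)^{1/3},&s=3,\\ q^{-\frac16-\frac1{2s}},&3<s\le\infty.\end{cases}
\]
\item Each of the inequalities $\pm\Kl(a;q)\ge2-49q^{-1/3}$ has at least $q^{1/2}/14$ solutions $a\in\F_q^\times$.
\item In characteristic other than $3$, the distances $W_1(\mu_q,\ST)$, $W_1(\mu_q^\theta,\ST^\theta)$ and $D(\mu_q)$ exceed
$\frac1{10}q^{-1/2}$, $\frac1{20}q^{-1/2}$ and $\frac1{13}q^{-1/2}$, respectively.
\end{enumerate}
\end{theoremL}

This contains \cite[Theorem~A]{Rahimi}, where the constants for $W_2$ are $12$ and $7$. The rates agree with those of \cite{Rahimi}
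except for the following ones, all in the angle metric.
\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
&\cite{Rahimi}&Theorem~\ref{thm:A}\\ \hline
$2<s<3$&$q^{-5/24-1/(4s)}(\log q)^{(s-2)/(4s)}$&$q^{-1/3}$\\
$s=3$&$q^{-7/24}(\log q)^{1/12}$&$q^{-1/3}(\log q)^{1/3}$\\
$3<s<6$&$q^{-5/24-1/(4s)}(\log q)^{(s-2)/(4s)}$&$q^{-1/6-1/(2s)}$\\
$s=6$&$q^{-1/4}(\log q)^{1/6}$&$q^{-1/4}$
\end{tabular}
\end{center}

The main theorem concerns arbitrary measures. Define the Chebyshev polynomials and moments by
$U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$ and $\widehat\mu(k)=\int U_k\,d\mu$.

\begin{theoremL}\label{thm:B}
Suppose that $\eta>0$ and that a probability measure $\mu$ on $[-2,2]$ satisfies
\begin{equation}\label{eq:hyp}
|\widehat\mu(k)|\le\eta(k+1)\qquad(k\ge1).
\end{equation}
Then, with $\ell_\eta=\log(2+1/\eta)$,
\[
W_s(\mu,\ST)\ll_s\begin{cases}\eta^{2/3},&1\le s<3,\\ \eta^{2/3}\ell_\eta^{1/3},&s=3,\\ \eta^{\frac12+\frac1{2s}},&3<s\le\infty,\end{cases}
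\qquad
W_s(\mu^\theta,\ST^\theta)\ll_s\begin{cases}\eta^{2/3},&1\le s<3,\\ \eta^{2/3}\ell_\eta^{1/3},&s=3,\\ \eta^{\frac13+\frac1s},&3<s\le\infty.\end{cases}
\]
In addition, $D(\mu)\le5\eta^{1/2}$ and $W_2(\mu^\theta,\ST^\theta)\le5.2\,\eta^{2/3}$.
\end{theoremL}

The statement in \cite[Theorem~B]{Rahimi} differs in two respects. Its explicit constants are $19$ for $D$ (for empirical measures)
and $\pi^2+3.3$ for $W_2$. Its angle bound for $2<s\le6$ is $\eta^{\frac5{12}+\frac1{2s}}\ell_\eta^{(s-2)/(4s)}$. Since
$\frac5{12}+\frac1{2s}<\min(\frac23,\frac13+\frac1s)$ for $2<s<6$, with equality at $s=6$, Theorem~\ref{thm:B} implies that statement in
full. No further improvement of the rates is possible.

\begin{theoremL}\label{thm:C}
For every sufficiently small $\eta>0$, each bound of Theorem~\ref{thm:B} is attained, up to a factor depending only on $s$, by one of two
probability measures $\mu_1,\mu_2$ satisfying \eqref{eq:hyp}.
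\end{theoremL}

Theorems~\ref{thm:B} and \ref{thm:C} settle both parts of \cite[\S9, Question~(3)]{Rahimi}: the logarithm at $s=3$ is necessary, and the
optimal exponent in the angle metric is $\min(\frac23,\frac13+\frac1s)$. Outside these cases, optimality was proved in
\cite[Theorem~C]{Rahimi}, with examples that are moreover empirical measures; we do not reprove that refinement.
Theorem~\ref{thm:C} makes no claim about $\mu_q$.

\subsection*{Main contributions}
Let $\Delta$ be the displacement of the monotone map from $\ST^\theta$ to $\mu^\theta$. All of Theorem~\ref{thm:B} comes from the tail bound
\begin{equation}\label{eq:tail}
\ST^\theta\bigl(|\Delta|>\lambda\bigr)\le27\eta^2/\lambda^3\qquad(\lambda>0).
\end{equation}
A large value of $\Delta$ persists on an interval, so \eqref{eq:tail} also bounds the largest displacement. Integrating \eqref{eq:tail} up to
that maximum gives every $W_s$.

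The proof in \cite{Rahimi} estimates the distribution function first and passes to transport afterwards. It uses an edge-sensitive
Erd\H{o}s--Tur\'an inequality \cite{FS}, a level-set lemma, the Hardy--Littlewood maximal theorem and a dyadic decomposition towards the
endpoints. For the angle metric and the explicit constants it also uses Peyre's inequality \cite{Peyre}, a kernel built by Gauss
quadrature, interpolation between two orders, and an inequality of Niederreiter. Our proof needs none of these. We smooth by a
spherical mean, which acts diagonally on the Chebyshev moments, and we measure the error with the weight $1/\sin^2\theta$. This weight
is exactly the one needed to bound the Sato--Tate mass of $\{|\Delta|>\lambda\}$, so the endpoints require no separate treatment.

\subsection*{Related work}
The closest antecedent of \eqref{eq:tail} is \cite[Lemma~5.5]{Rahimi}. There, averaging, Parseval's identity and Chebyshev's inequality
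give a local bound of the shape $\eta^2/\lambda^3$ for the level sets of the error in the distribution function. We keep this scheme, but
change the average, the norm and the quantity estimated. Letting the smoothing scale depend on the level is familiar from the work
of Ledoux \cite{Ledoux} and of Cinti and Otto \cite{CO} on interpolation inequalities.

The weighted integral in \S\ref{sec:smooth} is the squared $\dot H^{-1}$ norm on $\mathrm{SU}_2$. Combining such norms with smoothing is a
standard way to bound Wasserstein distances; see \cite{Peyre}, Borda and Cuenin \cite{BC}, and \cite[\S4]{Rahimi}. Identity
\eqref{eq:product} is a case of Gegenbauer's classical product formula. The passage from an integral bound to a uniform bound by
monotonicity is the principle behind the $L^\infty$ estimate of Bouchitt\'e, Jimenez and Rajesh \cite{BJR}, and the persistence of
displacements is also used in \cite[Lemma~5.6]{Rahimi}. For $W_1$ on the circle, the sharp exponent $\frac23$ under the analogue of
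\eqref{eq:hyp} is obtained in \cite{SHJK}.

\subsection*{Organization}
After the notation of \S\ref{sec:prelim}, the proof of Theorem~\ref{thm:B} occupies \S\ref{sec:smooth} and \S\ref{sec:disp}. The examples for
Theorem~\ref{thm:C} are in \S\ref{sec:opt}. Theorem~\ref{thm:A} is deduced in \S\ref{sec:Kl}, which does not depend on \S\ref{sec:opt}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The quantile coupling}
Write $P=\ST^\theta$. Its density on $[0,\pi]$ is $w(\theta)=\frac2\pi\sin^2\theta$. Let $\Psi$ and $\Phi$ be the distribution functions of $P$
and $\mu^\theta$. For $0<\tau<\pi$ let $T(\tau)\in[0,\pi]$ be the least $\theta$ with $\Phi(\theta)\ge\Psi(\tau)$, so that
\begin{equation}\label{eq:T}
T(\tau)\le\theta\iff\Psi(\tau)\le\Phi(\theta).
\end{equation}
The map $T$ is nondecreasing and sends $P$ to $\mu^\theta$. Its displacements in angle and in trace are
\[
\Delta(\tau)=T(\tau)-\tau,\qquad\Gamma(\tau)=2\cos T(\tau)-2\cos\tau,
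\]
and $|\Gamma|\le2|\Delta|$. For $1\le s\le\infty$,
\begin{equation}\label{eq:W}
W_s(\mu^\theta,\ST^\theta)=\|\Delta\|_{L^s(P)},\qquad W_s(\mu,\ST)=\|\Gamma\|_{L^s(P)}.
\end{equation}
Theorem~\ref{thm:B} needs only the inequalities ``$\le$'', which hold by the definition of $W_s$. Equality, used in \S\ref{sec:opt},
expresses the optimality of monotone couplings on the line \cite[Thm.~2.18, Rem.~2.19]{Villani}.

\begin{lemma}\label{lem:mass}
If $0\le a\le b\le\pi$, then $P([a,b])\ge\frac2{3\pi}(b-a)(\sin^2a+\sin a\sin b+\sin^2b)$. In particular,
$P([a,b])^2\ge(b-a)^2w(a)w(b)$.
\end{lemma}
\begin{proof}
On $[a,b]$ the sine lies above its chord, which is nonnegative. Integrating the square of the chord gives the first bound. The second
follows from $x^2+xy+y^2\ge3xy$.
\end{proof}

\subsection*{Chebyshev polynomials}
The function $\chi_k(\theta)=U_k(2\cos\theta)$ is a cosine polynomial of degree exactly $k$, and $\chi_0=1,\chi_1,\chi_2,\dots$ are orthonormal in
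$L^2(P)$. Direct differentiation gives $(w\chi_k')'=-k(k+2)w\chi_k$. Hence, integrating by parts,
\begin{equation}\label{eq:orth}
\int\chi_j'\chi_k'\,dP=k(k+2)\delta_{jk}.
\end{equation}
Let $\nu$ be a probability measure on $[0,\pi]$, and put $f(\theta)=\nu([0,\theta])-\Psi(\theta)$. Since $\int\chi_k\,dP=0$ for $k\ge1$,
another integration by parts gives
\begin{equation}\label{eq:parts}
\int\chi_k\,d\nu=-\int_0^\pi f\chi_k'\,d\theta\qquad(k\ge1).
\end{equation}

\section{A smoothing inequality}\label{sec:smooth}

\begin{lemma}[Parseval]\label{lem:parseval}
With $\nu$ and $f$ as in \eqref{eq:parts}, put $c_k=\int\chi_k\,d\nu$. Then
\[
\int_0^\pi\frac{f^2}w\,d\theta=\sum_{k\ge1}\frac{c_k^2}{k(k+2)}
\]
whenever the series converges.
\end{lemma}
\begin{proof}
By \eqref{eq:orth}, $g=-\sum_{k\ge1}c_k\chi_k'/(k(k+2))$ converges in $L^2(P)$, and $\int g^2\,dP$ is the series in the statement. By
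\eqref{eq:orth} and \eqref{eq:parts}, the integrable function $f-gw$ is orthogonal to every $\chi_k'$ for Lebesgue measure. The $\chi_k'$ span
the sine polynomials, so $f=gw$ almost everywhere.
\end{proof}

We now smooth $\mu^\theta$. Geometrically, the construction takes a step of length $r$ in a random direction on the sphere
$S^3=\mathrm{SU}_2$.

\begin{prop}[smoothing]\label{prop:smooth}
Assume \eqref{eq:hyp} and let $0<r\le\frac\pi3$. There is a probability measure on $[0,\pi]$ whose distribution function $\Phi_r$ satisfies
\[
\Phi(\theta-r)\le\Phi_r(\theta)\le\Phi(\theta+r)\quad\text{for all }\theta,\qquad\int_0^\pi\frac{(\Phi_r-\Psi)^2}w\,d\theta\le\frac{4\eta^2}r.
\]
\end{prop}
\begin{proof}
Take independent random variables $Y$, with law $\mu^\theta$, and $V$, uniform on $[-1,1]$. Define $Z\in[0,\pi]$ by
\[
\cos Z=\cos Y\cos r+V\sin Y\sin r,
\]
and let $\Phi_r$ be its distribution function. Given $Y=y$, the variable $\cos Z$ is uniform on $[\cos(y+r),\cos(y-r)]$. Thus
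$|y-r|\le Z\le y+r$, which gives the first assertion. Substituting $\cos z$ for the uniform variable, we also get
\begin{equation}\label{eq:product}
\E\bigl[\chi_k(Z)\mid Y=y\bigr]=\frac1{2\sin y\sin r}\int_{y-r}^{y+r}\sin((k+1)z)\,dz=\frac{\chi_k(y)\chi_k(r)}{k+1}
\end{equation}
for $0<y<\pi$. The outer expressions agree for $y=0,\pi$ as well, by continuity. Hence $|\E\chi_k(Z)|\le\eta|\chi_k(r)|$ by \eqref{eq:hyp}.

Apply Lemma~\ref{lem:parseval} and put $n=k+1$. Using $n^2-1\ge\frac34n^2$, the Fourier series
$\sum_{n\ge1}n^{-2}\sin^2nr=\frac12r(\pi-r)$, and $\sin r\ge\frac34r$, we obtain
\[
\int_0^\pi\frac{(\Phi_r-\Psi)^2}w\,d\theta\le\frac{\eta^2}{\sin^2r}\sum_{n\ge2}\frac{\sin^2nr}{n^2-1}
\le\frac{2\pi r\eta^2}{3\sin^2r}\le\frac{4\eta^2}r.\qedhere
\]
\end{proof}

\section{Displacements and the bounds of Theorem~\ref{thm:B}}\label{sec:disp}

Throughout this section $\mu$ satisfies \eqref{eq:hyp}. We first prove \eqref{eq:tail}, with $\lambda=3r$.

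\begin{theorem}[tail bound]\label{thm:tail}
For every $r>0$ we have $P(|\Delta|>3r)\le\eta^2/r^3$.
\end{theorem}
\begin{proof}
Since $|\Delta|\le\pi$, we may assume $r\le\frac\pi3$. Put $f=\Phi_r-\Psi$ and $E_\pm=\{\tau:\pm\Delta(\tau)>3r\}$. By
Proposition~\ref{prop:smooth} and \eqref{eq:T},
\begin{align*}
\tau\in E_+&\implies\Phi_r(\tau+2r)\le\Phi(\tau+3r)<\Psi(\tau)\implies f(\tau+2r)\le-P([\tau,\tau+2r]),\\
\tau\in E_-&\implies\Phi_r(\tau-2r)\ge\Phi(\tau-3r)\ge\Psi(\tau)\implies f(\tau-2r)\ge P([\tau-2r,\tau]).
\end{align*}
The translates $E_++2r$ and $E_--2r$ lie in $(0,\pi)$, and they are disjoint because $f$ has opposite signs on them.
Lemma~\ref{lem:mass} gives
\[
4r^2w(\tau)\le\frac{f(\tau\pm2r)^2}{w(\tau\pm2r)}\qquad(\tau\in E_\pm).
\]
Integrating over $E_+$ and $E_-$ and adding, we find $4r^2P(|\Delta|>3r)\le\int_0^\pi f^2/w\,d\theta\le4\eta^2/r$.
\end{proof}

\begin{prop}[largest displacement]\label{prop:sup}
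On $(0,\pi)$ we have $|\Delta|\le6\eta^{1/3}$ and $|\Gamma|\le14\eta^{1/2}$.
\end{prop}
\begin{proof}
Fix $\tau$ with $d=|\Delta(\tau)|>0$, and let $c$ be the midpoint of $\tau$ and $T(\tau)$. Since $T$ is nondecreasing, $|\Delta|>d/2$ on the
open interval between $\tau$ and $c$, which has length $d/2$. By Lemma~\ref{lem:mass} and Theorem~\ref{thm:tail},
\[
\frac{d\sin^2c}{3\pi}\le P(|\Delta|>d/2)\le\frac{216\eta^2}{d^3},\qquad\text{so}\qquad d^2\sin c\le46\eta.
\]
As $d/2\le c\le\pi-d/2$, we have $\sin c\ge d/\pi$, and therefore $d^3\le46\pi\eta<6^3\eta$. Also
\[
|\Gamma(\tau)|=4\sin(d/2)\sin c\le2d\sqrt{\sin c}\le2\sqrt{46\eta}<14\eta^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
All the distances are at most $4$, so the bounds are trivial for $\eta>1$. Let $\eta\le1$.

\emph{The distances $W_\infty$ and $D$.} Both bounds for $W_\infty$ are given by Proposition~\ref{prop:sup}. Our coupling of $\mu$ and $\ST$
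moves no point by more than $14\eta^{1/2}$, and the density of $\ST$ is at most $1/\pi$. Hence
$D(\mu)\le\frac{14}\pi\eta^{1/2}<5\eta^{1/2}$.

\emph{Finite orders.} By Theorem~\ref{thm:tail}, Proposition~\ref{prop:sup} and $|\Gamma|\le2|\Delta|$, each of the functions $\xi=|\Delta|$
and $\xi=|\Gamma|$ satisfies $P(\xi>\lambda)\le(A/\lambda)^3$ and $\xi\le B$, where
\[
(A,B)=(3\eta^{2/3},6\eta^{1/3})\quad\text{for }|\Delta|,\qquad(A,B)=(6\eta^{2/3},14\eta^{1/2})\quad\text{for }|\Gamma|.
\]
In both cases $A\le B$, and
\[
\int\xi^s\,dP\le A^s+sA^3\int_A^B\lambda^{s-4}\,d\lambda\le
\begin{cases}\frac3{3-s}A^s,&1\le s<3,\\[2pt] A^3\bigl(1+3\log(B/A)\bigr),&s=3,\\[2pt] \frac s{s-3}A^3B^{s-3},&s>3.\end{cases}
\]
Here $\log(B/A)\ll\ell_\eta$, while $A^3B^{s-3}$ is $\ll_s\eta^{1+s/3}$ for $|\Delta|$ and $\ll_s\eta^{(s+1)/2}$ for $|\Gamma|$. Taking $s$th roots
gives the stated rates, by \eqref{eq:W}. For $s=2$ we get $W_2(\mu^\theta,\ST^\theta)\le3\sqrt3\,\eta^{2/3}<5.2\,\eta^{2/3}$.
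\end{proof}

\section{Optimality: proof of Theorem~\ref{thm:C}}\label{sec:opt}

The first measure is a perturbation of $\ST$ whose amplitude decays like $u^{-1/3}$, the profile suggested by \eqref{eq:tail}. The second
has an atom at an endpoint.

\subsection{An oscillation in the bulk}
We use van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} in the following form. If $\phi$ is real and smooth on a bounded interval $J$,
and either $|\phi''|\ge\frac12$ on $J$, or $\phi'$ is monotone with $|\phi'|\ge1$ on $J$, then $|\int_Je^{i\phi}|$ is at most an absolute
constant.

\begin{lemma}\label{lem:osc}
Let $g(u)=u^{-1/3}\sin(u^{4/3})$ for $u>0$, and $g(0)=0$. Then $|g'|\le\frac53$, and $\int_0^Xg(u)e^{i\alpha u}\,du\ll1$ uniformly in $X>0$
and $\alpha\in\R$.
\end{lemma}
\begin{proof}
The first claim follows from $g'(u)=\frac43\cos(u^{4/3})-\frac13u^{-4/3}\sin(u^{4/3})$. The substitution $u=v^{3/2}$ turns the integral into
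$\frac32\int_0^{X^{2/3}}\sin(v^2)e^{i\alpha v^{3/2}}\,dv$. After expanding the sine and conjugating one term, it suffices to bound
$\int e^{i\phi}\,dv$ over intervals in $[1,\infty)$, where $\phi(v)=v^2+\beta v^{3/2}$ and $\beta\in\R$. In terms of the monotone function
$y=\frac34\beta v^{-1/2}$ we have $\phi'=2v(1+y)$ and $\phi''=2+y$. Where $y\ge-\frac32$ we have $\phi''\ge\frac12$. Where $y<-\frac32$ we have
$|\phi'|\ge1$, and $\phi''$ changes sign at most once. So van der Corput's lemma applies on each of at most three subintervals.
\end{proof}

Put $h=\eta^{1/2}$, $N=\lfloor h^{-4/3}/\pi\rfloor$ and $I=[\frac\pi3,\frac{2\pi}3]$, with $\eta$ so small that $N\ge2$. For
$0<\varepsilon\le\frac15$ define
\[
f(\tfrac\pi3+hu)=\varepsilon h\,g(u)\qquad\bigl(0\le u\le(N\pi)^{3/4}\bigr),
\]
and $f=0$ elsewhere. This function is continuous and supported in $I$, and $|f'|\le\frac13<\min_Iw$ almost everywhere. So
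$\Phi=\Psi+f$ is strictly increasing on $[0,\pi]$ and is the distribution function of a probability measure $\mu_1^\theta$. It is
$1$-Lipschitz, because $\frac2\pi+\frac13<1$.

\emph{Moments.} By Lemma~\ref{lem:osc}, $\int_{\pi/3}^xf(\theta)e^{i(k+1)\theta}\,d\theta\ll\varepsilon\eta$ uniformly in $x\in I$ and $k$. We have
\[
\chi_k'(\theta)=\frac{k+1}{\sin\theta}\cos((k+1)\theta)-\frac{\cos\theta}{\sin^2\theta}\sin((k+1)\theta),
\]
and $1/\sin\theta$ and $\cos\theta/\sin^2\theta$ are smooth on $I$. Hence \eqref{eq:parts} and an integration by parts give
$\widehat{\mu_1}(k)\ll\varepsilon\eta(k+1)$. We fix the absolute constant $\varepsilon$ so that \eqref{eq:hyp} holds.

\emph{Distances.} Since $\Phi(T(\tau))=\Psi(\tau)$, we have $|f(\tau)|=|\Phi(\tau)-\Phi(T(\tau))|\le|\Delta(\tau)|$. The map $T$ preserves $I$, so
$|\Gamma|\ge|\Delta|\ge|f|$ on $I$. By \eqref{eq:W}, $W_s\gg\|f\|_{L^s(I)}$ in both metrics. In particular $W_\infty\gg\eta^{1/2}$, and also
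$D(\mu_1)=\max|f|\gg\eta^{1/2}$. For finite $s$, the substitution $t=u^{4/3}$ gives
\[
\int_I|f|^s\,d\theta=\tfrac34\varepsilon^sh^{s+1}\int_0^{N\pi}t^{-(s+1)/4}|\sin t|^s\,dt\gg_sh^{s+1}\sum_{j=1}^Nj^{-(s+1)/4}.
\]
As $N\asymp h^{-4/3}$, this is $\gg_s\eta^{2s/3}$ for $s<3$, $\gg\eta^2\ell_\eta$ for $s=3$, and $\gg_s\eta^{(s+1)/2}$ for $s>3$. Thus $\mu_1$ attains
every rate in Theorem~\ref{thm:B} except the angle rates with $s>3$.

\subsection{An atom at the edge}
Let $\mu_2=(1-\eta)\ST+\eta\delta_2$, so that $\widehat{\mu_2}(k)=\eta U_k(2)=\eta(k+1)$ for $k\ge1$. Define $b$ by $\Psi(b)=\eta$; then
$b\asymp\eta^{1/3}$. The map $T$ vanishes on $(0,b]$, so $|\Delta|\ge b/2$ on $[b/2,b]$, an interval of $P$-measure $\gg b^3$. Therefore
$W_s(\mu_2^\theta,\ST^\theta)\gg b^{1+3/s}\gg\eta^{\frac13+\frac1s}$ for $1\le s\le\infty$. This proves Theorem~\ref{thm:C}.\qed

\section{Proof of Theorem~\ref{thm:A}}\label{sec:Kl}

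Besides Weil's bound $|\Kl(a;q)|\le2$, the arithmetic input for parts (1)--(3) is the following.

\begin{prop}[Katz {\cite[Ch.~13]{Katz}}; see also {\cite[(6)]{Nied}}]\label{prop:Katz}
The moments of $\mu_q$ satisfy $|\widehat{\mu_q}(k)|\le(k+1)\sqrt q/(2q-2)$ for all $k\ge1$. In particular, \eqref{eq:hyp} holds for $\mu_q$
with $\eta=q^{-1/2}$.
\end{prop}

Part (4) uses the third moment, which for prime $q$ goes back to Sali\'e \cite{Salie}. For this part we follow \cite[\S7]{Rahimi}, and we
include the calculation for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1), (2) Apply Theorem~\ref{thm:B} with $\eta=q^{-1/2}$. We have $\ell_\eta\ll\log q$, and $W_2(\mu_q,\ST)\le2W_2(\mu_q^\theta,\ST^\theta)$.

(3) Put $b=q^{-1/6}\le1$. By Proposition~\ref{prop:sup}, $T\le7b$ on $(0,b]$. So Lemma~\ref{lem:mass} gives
\[
\mu_q^\theta([0,7b])\ge P([0,b])\ge\tfrac2{3\pi}b\sin^2b\ge\tfrac17b^3.
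\]
Thus at least $\frac17(q-1)q^{-1/2}\ge q^{1/2}/14$ of the sums have angle at most $7b$, and these sums are at least $2-49b^2$. The interval
$[\pi-b,\pi)$ gives the other sign in the same way.

(4) Let $K(a)=\sqrt q\,\Kl(a;q)$. Orthogonality of characters gives $\sum_{a\ne0}K(a)=1$ and $\sum_{a\ne0}K(a)^3=qS+1$, where $S$ is the sum of
$\psi(x+y+z)$ over nonzero $x,y,z$ with $1/x+1/y+1/z=0$. These triples form $q-2$ punctured lines, spanned by the vectors
$(1,1/t,-1/(1+t))$ with $t\ne0,-1$. A line contributes $q-1$ if $x+y+z$ vanishes on it, that is, if $t^2+t+1=0$. Otherwise it
contributes $-1$. In characteristic other than $3$ this quadratic has $0$ or $2$ roots, so $S=\pm q+2$. Since $U_3(x)=x^3-2x$,
\[
|\widehat{\mu_q}(3)|=\frac{|\pm q^{1/2}+q^{-3/2}|}{q-1}\ge(q+1)q^{-3/2}>q^{-1/2}.
\]
On $[-2,2]$ the polynomial $U_3$ has Lipschitz constant $10$ and total variation less than $13$, and its Sato--Tate mean is $0$. Hence
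$|\widehat{\mu_q}(3)|$ is at most $10W_1(\mu_q,\ST)\le20W_1(\mu_q^\theta,\ST^\theta)$, and also at most $13D(\mu_q)$.
\end{proof}

\end{document}
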